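\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbX}{\mathbb X}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fro}{\mathfrak o}
\newcommand{\frX}{\mathfrak X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
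\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\vpi}{\varpi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Dan}{\mathcal D^{\mathrm{an}}}
\newcommand{\lv}[1]{\langle #1\rangle}

\begin{document}

\title[Localization for $\GL(2,L)$]{A short proof of the localization theorem for $\GL(2,L)$ on semistable models of $\bbP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patel, Schmidt and Strauch described the admissible locally analytic representations of $\GL_2(L)$ with trivial infinitesimal character by arithmetic $\sD$-modules on a tower of semistable models of the projective line. We give a short proof of their theorem. Its main step applies Euler's identity for homogeneous functions directly to modules over the completed operators. We also reprove their application, the admissibility of the representations on Drinfeld's first covering, by an argument with a commutative Dedekind ring.
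\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $L$ of $\Q_p$ with valuation ring $\fro$, and put $G=\GL_2(L)$ and $G_0=\GL_2(\fro)$. In \cite{PSS}, D.~Patel, T.~Schmidt and M.~Strauch equip a tower $(\frX_n)_n$ of semistable formal models of $\bbP^1$ with sheaves of differential operators $\sD^\dagger_{n,k}$, $k\ge n$. The sheaves $\sD^\dagger_{n,n}$ have a $G$-equivariant limit $\sD_\infty$ on $\frX_\infty=\varprojlim\frX_n$. The main theorem of \cite{PSS} is the following; all definitions are recalled below.

\begin{mainthm}[\ref{global}, \ref{affine}, \ref{families}, \ref{main}]
(i) The formal scheme $\frX_n$ is $\sD^\dagger_{n,k}$-affine, and $H^0(\frX_n,\sD^\dagger_{n,k})=\Dan(\bbG(k)^\circ)_{\theta_0}$. Global sections and localization are exact quasi-inverse equivalences between coherent $\sD^\dagger_{n,k}$-modules and finitely presented modules over this ring. The analogous statements hold at each finite level $m$.

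(ii) In the limit one obtains an equivalence between coadmissible $D(G)_{\theta_0}$-modules and the full subcategory of coadmissible objects among the $G$-equivariant $\sD_\infty$-modules. The same holds for $G_0$.
\end{mainthm}

The proof of (i) in \cite{PSS} follows C.~Huyghe \cite{Hu}. It starts from the Beilinson--Bernstein theorem, shows that the higher cohomology of the uncompleted integral modules is bounded torsion, and carries this through the completion by Mittag-Leffler arguments. The theorem was extended to all split reductive groups in \cite{HPSS}, and there is a parallel theory of K.~Ardakov and S.~Wadsley \cite{AW1,Ar}. These works also deduce the $p$-adic statement from the algebraic one.

Here we avoid that deduction. Euler's identity makes every $\sD$-module $\sM$ a direct summand of $(\cO(b)\otimes\sM)^{b+1}$, and it makes $\sD\otimes\cO(-b)$ a direct summand of $\sD^{b+1}$. This is the splitting behind the proof in \cite{BB}, written out for $\bbP^1$. It is given by differential operators, so it holds over any completion. Hence only high twists need to be studied, and for these Serre's theorems on the special fiber suffice. The whole argument is section~\ref{sec-fixed}.

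Section \ref{sec-models} collects background. Section \ref{sec-sheaves} constructs the sheaves and computes their global sections by writing down a continuous section of the map from the distribution algebra. Section \ref{sec-limit} proves (ii), with no use of completed tensor products. Subsection \ref{sec-cont} shows that morphisms of the limit sheaves are automatically continuous. This is needed for the word ``full'' in (ii). The argument for fullness in \cite{PSS} only produces a left inverse, and \cite{HPSS} asserts only faithfulness.

Section \ref{sec-appl} reproves the application in \cite[\S7]{PSS}: the functions on Drinfeld's first covering form a coadmissible module. No crystalline cohomology is used. The local set-up, with Kummer presentations and the translation subgroup, follows \cite{AW2}. There the crucial compatibility between two levels is proved with characteristic cycles and estimates for the solution of a differential equation. We obtain it by comparing two ranks.

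We take only definitions from \cite{PSS}. Apart from textbook algebraic and rigid geometry, we use general facts on distribution algebras and on complete sheaves of rings. They are listed as (D1)--(D3) and (B1)--(B3) below.

\medskip

{\it Notation.} $\vpi$ is a uniformizer of $L$ and $\Fq$ is its residue field. Coefficients lie in a complete discretely valued extension $K$ of $L$, with uniformizer $\pi$; one may take $K=L$. We normalize $|p|=1/p$. A subscript $\Q$ means $\otimes_\Z\Q$. Modules are left modules. For a fixed level $m\ge0$ we put $q_d=\lfloor d/p^m\rfloor$.

\section{The models $\frX_n$ and the distribution algebras}\label{sec-models}

\subsection{The models}\label{models}

Let $\bbX_0=\bbP^1_\fro$, with homogeneous coordinates $X,Y$ and two charts with coordinates $x=Y/X$ and $y=1/x$. Let $\bbX_{n+1}$ be the blow-up of $\bbX_n$ at the smooth $\Fq$-points of its special fiber. We write $\frX_n$ for the $p$-adic completion of $\bbX_n\otimes\fro_K$, and $\pr$ for any of the maps in this tower. The space $\frX_n$ is noetherian of dimension one, so $H^2$ vanishes and $H^1$ is right exact on all its open subsets. We call an open subset {\it small} if it is affine and lies over one of the two charts.

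Over the $x$-chart, $\bbX_n$ is covered by open subsets of the spectra of the rings
\begin{equation}\label{charts}
\fro\Big[\frac{x-a}{\vpi^n}\Big],\qquad \fro[u,v]\quad\text{with}\quad u=\frac{x-a}{\vpi^j},\ v=\frac\vpi u\qquad(a\in\fro,\ 0\le j<n).
\end{equation}
The exceptional divisors lie in the special fiber. Hence $\frX_n$ has an ample line bundle $\cL$ with $\cL_\Q\simeq\pr^*\cO(b_0)_\Q$ for some $b_0>0$.

The group $G$ acts on functions by $(gF)(X,Y)=F((X,Y)g)$, and on points so that $(gF)(z)=F(g^{-1}z)$. The scheme $\bbX_n$ is the join of the smooth models attached to the vertices of the Bruhat--Tits tree within distance $n$ of the standard vertex \cite{Mu}. So if $g$ moves that vertex by the distance $c=c(g)$, it extends to morphisms $\frX_{n+c}\to\frX_n$. In particular $G_0$ acts on $\frX_n$, and $G$ acts on $\frX_\infty$.

\subsection{Distribution algebras}

Let $e,f,h_1,h_2$ be the matrix units $E_{12},E_{21},E_{11},E_{22}$ in $\frg=\mathfrak{gl}_2(K)$. The subscript $\theta_0$ denotes the quotient by the central elements
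\begin{equation}\label{center}
h_1+h_2\qquad\text{and}\qquad (h_1-h_2)^2+2(h_1-h_2)+4fe .
\end{equation}
Let $\bbG(k)$ be the $k$-th congruence group scheme of $\GL_{2,\fro}$. Let $\bbG(k)^\circ$ be the rigid group defined by $|g-1|<|\vpi|^k$, and put $G_{k+1}=\bbG(k)^\circ(L)$. The strong dual of $\cO(\bbG(k)^\circ)$ is the algebra $\Dan(\bbG(k)^\circ)$. It receives a homomorphism from the locally analytic distribution algebra $D(G_{k+1})$. Its crossed product with $G_0/G_{k+1}$ is
\[
D(\bbG(k)^\circ,G_0)=\bigoplus_{g\in G_0/G_{k+1}}\Dan(\bbG(k)^\circ)\,\delta_g .
\]

Put $\eta^{[d]}=\eta^d/d!$ for $\eta=e,f$, and $\eta^{[d]}=\binom\eta d$ for $\eta=h_1,h_2$. Put $\eta^{\lv d}=q_d!\,\vpi^{kd}\eta^{[d]}$. The $\fro_K$-span $U^{(m)}_k$ of the products $e^{\lv a}h_1^{\lv b}h_2^{\lv c}f^{\lv d}$ is the level $m$ distribution algebra of $\bbG(k)$. We use the following results.

\begin{itemize}
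\item[(D1)] $U^{(m)}_k$ is a noetherian ring, and $\Dan(\bbG(k)^\circ)=\varinjlim_m\widehat U^{(m)}_{k,\Q}$ as topological algebras. The level $m$ distribution algebra is functorial in the group scheme, so $\Ad(g)U^{(m)}_{k+c(g)}\subset U^{(m)}_k$ \cite[\S\S4, 5]{HS}; see also \cite[\S2]{PSS2}.

\item[(D2)] Finitely generated modules over a noetherian Banach algebra have a canonical Banach topology, in which all submodules are closed. The algebra $D(G_0)=\varprojlim B_j$ is Fr\'echet--Stein, with noetherian Banach algebras $B_j$. The functor $M\mapsto(B_j\otimes_{D(G_0)}M)_j$ is an equivalence from coadmissible modules to families of finitely generated $B_j$-modules compatible under base change. Its inverse is $\varprojlim$, which gives $M$ its Fr\'echet topology \cite[2.1, \S3, 5.1]{ST}.

\item[(D3)] $D(G_0)=\varprojlim_n D(\bbG(n)^\circ,G_0)$ is a weak Fr\'echet--Stein structure, and any two such structures are equivalent \cite[5.3.1, 1.2.7]{Em}. That is, subsequences of this system and of $(B_j)$ interlace to form one projective system of topological $D(G_0)$-algebras.
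\end{itemize}

\section{Differential operators on $\frX_n$}\label{sec-sheaves}

\subsection{The sheaves $\sD^{(m)}_{n,k}$ and $\sD^\dagger_{n,k}$}

Fix $k\ge n$. Let $\partial$ be $\partial_x$ or $\partial_y$, according to the chart, and put $\partial^{[d]}=\partial^d/d!$ and $\partial^{\lv d}=q_d!\,\vpi^{kd}\partial^{[d]}$. In \eqref{charts}, the substitution $x\mapsto x+\vpi^nT$ sends $u$ to $u+\vpi^{n-j}T$ and $v$ to $v/(1+\vpi^{n-j-1}vT)$. Expanding in $T$ shows that $\vpi^{nd}\partial^{[d]}$ preserves $\cO=\cO_{\frX_n}$. For an open $U\subset\frX_n$ over a chart, define
\[
\sD^{(m)}_{n,k}(U)=\Big\{\sum_{d\ge0}a_d\partial^{\lv d}\ :\ a_d\in\cO(U),\ a_d\to0\Big\}.
\]
Such a series acts on $\cO|_U$ and is determined by its values on the powers of the coordinate. We therefore regard it as an operator.

Put $w(d)=v_p(d!/q_d!)=\sum_{s=1}^m\lfloor d/p^s\rfloor$. We have
\begin{gather}
\partial^{\lv d}a=\sum_{i+j=d}\frac{q_d!}{q_i!\,q_j!}\,\partial^{\lv i}(a)\,\partial^{\lv j},\label{leibniz}\\
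\partial^{\lv i}\partial^{\lv j}\in p^{\,w(i+j)-w(i)-w(j)}\,\Z_p^\times\,\partial^{\lv{i+j}},\label{product}\\
\partial_y^{[d]}=(-1)^d\sum_{j=1}^d\binom{d-1}{j-1}x^{d+j}\partial_x^{[j]}\qquad(d\ge1).\label{change}
\end{gather}
The exponent in \eqref{product} lies between $0$ and $m$. By these formulas the two definitions agree on the overlap and give a sheaf of rings $\sD^{(m)}_{n,k}$. We put $\sD^\dagger_{n,k}=\varinjlim_m\sD^{(m)}_{n,k,\Q}$. These are the sheaves $\widetilde\sD^{(m)}_{n,k}$ and $\widetilde\sD^\dagger_{n,k,\Q}$ of \cite{PSS}. Sections of $\sD^\dagger_{n,k}$ are the series $\sum a_d\vpi^{kd}\partial^{[d]}$ in which $\|a_d\|$ decays exponentially.

The sheaf $\sD^{(m)}_{n,k}/\pi$ is filtered by order, and its $d$-th graded piece is the reduction of $\pr^*\cO(2d)$. The graded ring is commutative, and by \eqref{product} it is locally generated over $\cO$ by the $\partial^{\lv{p^s}}$ with $s\le m$. So $\sD^{(m)}_{n,k}$ has noetherian sections on affine opens. It is $\pi$-adically complete with quasi-coherent reductions. Berthelot proves the following for all such sheaves of rings $\sA$ on a noetherian formal scheme \cite[\S3.3, 3.4.5, 3.6.2]{Be2}.

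\begin{itemize}
\item[(B1)] $\sA$ is coherent. On an affine open, a coherent $\sA$-module has no higher cohomology, and its sections are $\pi$-adically separated and complete.
\item[(B2)] Every coherent $\sA_\Q$-module is $\sM_\Q$ for a coherent $\sA$-module $\sM$ without $\pi$-torsion.
\item[(B3)] A locally finitely presented module over an inductive limit of such sheaves $\sA_\Q$ is the base change of a coherent module over one of them.
\end{itemize}

\begin{lemma}\label{coherent}
The sheaf $\sD^\dagger_{n,k}$ is flat over $\sD^{(m)}_{n,k,\Q}$, and it is coherent.
\end{lemma}

\begin{proof}
This is Berthelot's argument \cite[\S3.5]{Be2}. Let $A\subset A^+$ be the rings of level $m$ and $m+1$ on a small open, and let $t=\vpi^{kd}\partial^{[d]}$ with $d=p^{m+1}$. Since $q_j!$ is a unit for $j<d$, the Leibniz rule gives $[t,A]\subset A$. So the subring $A[t]$ of $A_\Q$ is a quotient of an Ore extension of $A$, and is noetherian.

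An element of $A_\Q\cap A^+$ is the sum of an element of $A$ and an operator of finite order in $A^+$. Hence $A_\Q\cap A^+=A[t]$, and $A^+$ is the $\pi$-adic completion of $A[t]$. Thus $A^+$ is flat over $A[t]$ \cite[3.2.3]{Be2}, and $A^+_\Q$ is flat over $A_\Q$. Finally, a map of finite free $\sD^\dagger_{n,k}$-modules on an open set is defined at some level $m$. By flatness its kernel is the base change of a coherent module.
\end{proof}

\begin{lemma}\label{tate}
Let $n_0\le n$, let $U\subset\frX_{n_0}$ be small, and let $V\subset\frX_n$ be its preimage. Then $\sD^{(m)}_{n,k,\Q}(V)=\sD^{(m)}_{n_0,k,\Q}(U)$ and $H^1(V,\sD^{(m)}_{n,k,\Q})=0$. The same holds for $\sD^\dagger$.
\end{lemma}

\begin{proof}
The generic fiber of $V$ is the affinoid $U^\rig$. By Tate's acyclicity theorem, the \v Cech complex of $\cO_\Q$ for a finite affine covering of $V$ is a resolution of $\cO(U)_\Q$ by Banach spaces. By the open mapping theorem it stays exact when each term is replaced by its space of null sequences. This is the assertion at level $m$. Now pass to the limit over $m$.
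\end{proof}

\subsection{Global sections}

The action of $G$ gives a homomorphism $\phi$ from $U(\frg)$ to differential operators, with
\[
\phi(e^{[d]})=\partial_x^{[d]},\quad\phi(h_2^{[d]})=x^d\partial_x^{[d]},\quad
\phi(f^{[d]})=\partial_y^{[d]},\quad\phi(h_1^{[d]})=y^d\partial_y^{[d]},
\]
cf.\ \cite[\S3]{PSS2}. It kills the elements \eqref{center}. By \eqref{change} it maps $U^{(m)}_k$ into $H^0(\frX_n,\sD^{(m)}_{n,k})$, so it extends to the completion.

\begin{prop}\label{global}
The map $\phi$ induces isomorphisms
\[
(\widehat U^{(m)}_{k,\Q})_{\theta_0}\simeq H^0(\frX_n,\sD^{(m)}_{n,k,\Q}),\qquad
\Dan(\bbG(k)^\circ)_{\theta_0}\simeq H^0(\frX_n,\sD^\dagger_{n,k}).
\]
\end{prop}

\begin{proof}
By (D1) and \ref{tate} it suffices to prove the first one for $n=0$. A global section $P$ has expansions
\[
P=\sum_{b,d\ge0}c_{b,d}\,x^b\partial_x^{\lv d}=\sum_{b,d\ge0}c'_{b,d}\,y^b\partial_y^{\lv d}
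\]
with coefficients tending to zero in $K$. Give $x^b\partial_x^{\lv d}$ the weight $b-d$. By \eqref{change}, $y^b\partial_y^{\lv d}$ has weight $d-b$. Take the terms of weight $\le0$ from the first expansion and the others from the second:
\[
P=\sum_{b\le d}c_{b,d}\,x^b\partial_x^{\lv d}+\sum_{b<d}c'_{b,d}\,y^b\partial_y^{\lv d}.
\]
By \eqref{product}, the operators in these sums are $\phi(h_2^{\lv b}e^{\lv{d-b}})$ and $\phi(h_1^{\lv b}f^{\lv{d-b}})$, times factors in $p^{-m}\Z_p$. This defines a continuous linear section $\sigma$ of $\phi$, and $\sigma\phi$ preserves $U(\frg)$.

Let $J\subset U(\frg)$ be the ideal generated by \eqref{center}. Modulo $J$ we have $h_1=-h_2$ and $fe=h_2-h_2^2$. So $U(\frg)/J$ is spanned by the $h_2^{[b]}e^a$ with $a\ge0$ and the $h_1^{[b]}f^a$ with $a>0$. Their images under $\phi$ are linearly independent, hence $J=U(\frg)\cap\ker\phi$. Therefore $1-\sigma\phi$ maps the dense subspace $U(\frg)$ into $J$, and $\ker\phi$ lies in the closure of $J$. The ideal $J\widehat U^{(m)}_{k,\Q}$ is closed by (D1) and (D2), so it equals $\ker\phi$.
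\end{proof}

\subsection{Group actions}

Put $\sD_n=\sD^\dagger_{n,n}$ and $D_n=\Dan(\bbG(n)^\circ)_{\theta_0}=H^0(\frX_n,\sD_n)$. By \ref{tate} we have $\pr_*\sD_n=\sD^\dagger_{n-1,n}\subset\sD_{n-1}$.

\begin{lemma}\label{action}
(i) Let $g\in G$ and $n\ge c=c(g)$. Let $U\subset\frX_n$ be open, and let $U'\subset\frX_{n+c}$ be its preimage under $g$. Then $g\sD_{n+c}(U')g^{-1}\subset\sD_n(U)$. On global sections this map is $\Ad(g)$. In particular, $\sD_n$ is $G_0$-equivariant.

(ii) An element $h\in G_{n+1}$ fixes the points of $\frX_n$ and acts on $\cO$ by the operator $\delta_h\in D_n$. So it acts on $\sD_n$ by conjugation with $\delta_h$.
\end{lemma}

\begin{proof}
(i) Since $g^{-1}$ extends to $\frX_n\to\frX_0$, we may assume that $U$ is small and that $U'$ lies over a chart. A section over $U'$ is then a series $\sum a_d\phi(u_d)$ with $a_d\to0$ and $u_d\in U^{(m)}_{n+c}$. Its conjugate is $\sum g(a_d)\phi(\Ad(g)u_d)$, which converges in $\sD^{(m)}_{n,n,\Q}(U)$ by (D1). The formula on global sections holds on $U(\frg)$ and extends by continuity.

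(ii) The group $G_{n+1}$ is generated by the elements $h=1+b\eta$ with $b\in\vpi^{n+1}\fro$ and $\eta\in\{e,f,h_1,h_2\}$. For these, $\delta_h=\sum_d b^d\eta^{[d]}$. This operator is multiplicative by the Leibniz rule. It preserves $\cO$ and is the identity modulo $\vpi$. So it defines an automorphism of $\frX_n$ fixing every point. It agrees with $h$ on $x$ and $y$, and an automorphism of $\frX_0$ has at most one lift to a blow-up.
\end{proof}

\section{Localization on a fixed model}\label{sec-fixed}

In this section $\sD$ is either $\sD^{(m)}_{n,k,\Q}$ or $\sD^\dagger_{n,k}$, and $D=H^0(\frX_n,\sD)$. We write $\cO(b)$ for $\pr^*\cO(b)$. Unmarked tensor products are over $\cO$.

\subsection{Twists}

\begin{lemma}\label{euler}
Let $b\ge0$. The $\sD$-module $\sD\otimes\cO(-b)$ is a direct summand of $\sD^{b+1}$. Every $\sD$-module $\sM$ is, as an abelian sheaf, a direct summand of $(\cO(b)\otimes\sM)^{b+1}$.
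\end{lemma}

\begin{proof}
View sections of $\cO(b)$ on $\bbP^1$ as homogeneous functions of degree $b$. For $0\le i\le b$ consider the differential operators
\[
\alpha_i=X^iY^{b-i}:\cO\to\cO(b),\qquad \beta_i=\binom bi\partial_X^i\partial_Y^{b-i}:\cO(b)\to\cO .
\]
In degree $j$, Euler's identity gives $X\partial_X+Y\partial_Y=j$ and $\partial_XX+\partial_YY=j+2$. Applying this $b$ times, we get
\[
\sum_i\alpha_i\beta_i=b!\,,\qquad\sum_i\beta_i\alpha_i=(b+1)!\,.
\]
After trivializing $\cO(b)$ on a chart, $\alpha_i$ and $\beta_i$ become sections of $\sD$. Changing the trivialization by a unit $u$ replaces them by $u^{-1}\alpha_i$ and $\beta_iu$. So right multiplication by the $\alpha_i$ and $\beta_i$ gives $\sD$-linear maps
\[
\sD\otimes\cO(-b)\to\sD^{b+1}\to\sD\otimes\cO(-b)
\]
with composite $b!$. Their left action gives maps $\sM\to(\cO(b)\otimes\sM)^{b+1}\to\sM$ with composite $(b+1)!$.
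\end{proof}

The next lemma is a form of Serre's theorems, cf.\ \cite{Hu}.

\begin{lemma}\label{serre}
Let $\sA=\sD^{(m)}_{n,k}$, and let $\sM$ be a coherent $\sA$-module without $\pi$-torsion. For large $r$, we have $H^1(\frX_n,\cL^r\otimes\sM)=0$, and $\sM$ is a quotient of a finite sum of copies of $\sA\otimes\cL^{-r}$.
\end{lemma}

\begin{proof}
The sheaf $\overline\sM=\sM/\pi\sM$ is quasi-coherent on the special fiber. So it is generated over $\sA$ by an $\cO$-coherent subsheaf $\cF$. Take $r$ so large that $\cL^r\otimes\cF$ is globally generated and has no $H^1$. Let $\cF_d\subset\overline\sM$ be obtained by applying the operators of order $\le d$ to $\cF$. Then $\cF_d/\cF_{d-1}$ is a quotient of $\cO(2d)\otimes\cF$, hence of $\cF^{2d+1}$. Since $H^1$ is right exact and commutes with increasing unions, $H^1(\cL^r\otimes\overline\sM)=0$.

Let $C$ be the \v Cech complex of $\cL^r\otimes\sM$ for a finite affine covering that trivializes $\cL$. By (B1) it computes cohomology and its terms are complete. They are torsion-free, and $H^1(C/\pi C)=0$. So every $1$-cocycle is a coboundary plus $\pi$ times a cocycle. Iterating gives $H^1(C)=0$.

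It follows that global generators of $\cL^r\otimes\cF$ lift to $\cL^r\otimes\sM$. The lifts define a map $(\sA\otimes\cL^{-r})^s\to\sM$ that is surjective modulo $\pi$. By (B1) it is surjective.
\end{proof}

\subsection{$\frX_n$ is $\sD$-affine}

For a $D$-module $M$ put $\Loc(M)=\sD\otimes_DM$.

\begin{thm}\label{affine}
A coherent $\sD$-module has no higher cohomology and is generated by finitely many global sections. The ring $D$ is coherent. The functors $H^0$ and $\Loc$ are exact quasi-inverse equivalences between coherent $\sD$-modules and finitely presented $D$-modules.
\end{thm}

At level $m$ the ring $D$ is noetherian by \ref{global}, so there one obtains all finitely generated modules.

\begin{proof}
Let $\sM$ be coherent of level $m$. By (B2) and \ref{serre} there is $b\ge0$ such that $H^1(\cO(b)\otimes\sM)=0$ and $\sM$ is a quotient of some $(\sD\otimes\cO(-b))^s$. By \ref{euler}, $H^1(\sM)=0$ and $\sM$ is a quotient of $\sD^{(b+1)s}$. By (B3), a coherent $\sD^\dagger_{n,k}$-module is the inductive limit of the base changes of such an $\sM$ to higher levels. So it inherits both properties.

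Thus $H^0$ is exact on coherent modules, and each of them has a presentation $\sD^s\to\sD^r\to\sM\to0$. The adjunction maps $M\to H^0\Loc(M)$ and $\Loc\,H^0(\sM)\to\sM$ are bijective for finite free modules. By right exactness they are bijective in general.

The kernel of a map $D^s\to D^r$ is $H^0$ of a coherent module, so $D$ is coherent. If we localize an exact sequence of finitely presented modules, the homology sheaves are coherent and have no global sections. So they vanish.
\end{proof}

The following is a special case of the invariance theorem of \cite{HSS}.

\begin{cor}\label{sections}
If $V$ is as in \ref{tate} and $M$ is finitely presented, then $\Loc(M)(V)=\sD(V)\otimes_DM$.
\end{cor}

\begin{proof}
Every coherent module is a quotient of some $\sD^r$, so by \ref{tate} it has no $H^1$ on $V$. Hence $H^0(V,-)$ is exact on coherent modules. Apply it to a presentation.
\end{proof}

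\section{Localization of admissible representations}\label{sec-limit}

\subsection{Coadmissible modules}

Put $R=D(G_0)_{\theta_0}$ and $R_n=D(\bbG(n)^\circ,G_0)_{\theta_0}$. An $R_n$-module is a $D_n$-module with a semilinear $G_0$-action in which each $h\in G_{n+1}$ acts as $\delta_h$. It is finitely presented over $R_n$ if and only if it is so over $D_n$. For a coadmissible $R$-module $M$ put
\begin{equation}\label{Mn}
M_n=R_n\otimes_RM=D_n\otimes_{D(G_{n+1})}M .
\end{equation}
The second equality holds because coset representatives for $G_0/G_{n+1}$ are a basis both of $R_n$ over $D_n$ and of $D(G_0)$ over $D(G_{n+1})$.

\begin{lemma}\label{towers}
The functor $M\mapsto(M_n)_n$ is an equivalence from coadmissible $R$-modules to families of finitely presented $R_n$-modules with isomorphisms $R_{n-1}\otimes_{R_n}M_n\simeq M_{n-1}$. Its inverse is $\varprojlim$.
\end{lemma}

\begin{proof}
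For a projective sequence of rings, the category of compatible families of finitely presented modules does not change on passing to a subsequence. So before the central reduction the lemma follows from (D2) and (D3). Now restrict to the objects killed by the two elements \eqref{center}.
\end{proof}

\begin{rem}
In \cite{PSS}, $M_n$ is defined as the dual of the $\bbG(n)^\circ$-analytic vectors in the dual of $M$. This is $R_n\widehat\otimes_RM$ by \cite[6.1.20]{Em}, and it agrees with \eqref{Mn}. Indeed, write $R_n\otimes_RM=R_n^r/I$ with generators from $M$. By (D2), $I$ meets each Banach step of the compact type space $R_n^r$ in a closed subspace, so $I$ is closed. The quotient topology is thus Hausdorff and complete. It is the tensor product topology, because $M\to R_n^r/I$ factors continuously through some $B_j\otimes_{D(G_0)} M$.
\end{rem}

\subsection{Families of sheaves}

For a $G_0$-equivariant $\sD_n$-module $\sM$, let $T\sM$ be the quotient of $\sD_{n-1}\otimes_{\pr_*\sD_n}\pr_*\sM$ by the relations
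\begin{equation}\label{relations}
P\delta_h\otimes s=P\otimes hs\qquad(h\in G_n).
\end{equation}
It is an equivariant $\sD_{n-1}$-module under the diagonal action.

\begin{dfn}[\cite{PSS}]
A {\it coadmissible family} is a sequence of $G_0$-equivariant coherent $\sD_n$-modules $\sM_n$ with equivariant isomorphisms $T\sM_n\simeq\sM_{n-1}$.
\end{dfn}

\begin{prop}\label{families}
The functors $M\mapsto(\Loc(M_n))_n$ and $(\sM_n)_n\mapsto\varprojlim H^0(\frX_n,\sM_n)$ are quasi-inverse equivalences between coadmissible $R$-modules and coadmissible families.
\end{prop}

\begin{proof}
Let $G_0$ act on localizations by $g(P\otimes s)=gPg^{-1}\otimes gs$. By \ref{affine} and \ref{action}, finitely presented $R_n$-modules correspond to the equivariant coherent $\sD_n$-modules on which each $h\in G_{n+1}$ acts as $\delta_h$. The members of a coadmissible family have this property, since in $T\sM_{n+1}$ we have
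\[
h(P\otimes s)=\delta_hP\delta_h^{-1}\otimes hs=\delta_hP\otimes s .
\]
By \ref{towers}, it remains to give a natural isomorphism $T\Loc(N)\simeq\Loc(R_{n-1}\otimes_{R_n}N)$ for finitely presented $R_n$-modules $N$.

By \ref{sections}, $T\Loc(N)$ is the quotient of $\sD_{n-1}\otimes_{D_n}N$ by \eqref{relations}. It suffices to impose these relations for $s\in N$, because the relation for $(P,P's)$ is the relation for $(P\delta_hP'\delta_h^{-1},s)$. So $T\Loc(N)$ is the localization of the quotient of $D_{n-1}\otimes_{D_n}N$ by \eqref{relations}. This quotient is $R_{n-1}\otimes_{R_n}N$: the inverse of the obvious map is $P\delta_g\otimes s\mapsto P\otimes gs$.
\end{proof}

A quasi-compact open $V\subset\frX_\infty$ is the preimage of an open $V_n\subset\frX_n$ for all large $n$. The formulas
\[
\sD_\infty(V)=\varprojlim_n\sD_n(V_n),\qquad\Loc_\infty(M)(V)=\varprojlim_n\Loc(M_n)(V_n)
\]
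satisfy the sheaf axiom for finite coverings, so they define sheaves on $\frX_\infty$. By \ref{action}, $\sD_\infty$ is $G$-equivariant. The module $\Loc_\infty(M)$ is $G_0$-equivariant, and its global sections are $M$.

\subsection{Continuity of morphisms}\label{sec-cont}

Let $\sM=\Loc_\infty(M)$ and $\sN=\Loc_\infty(N)$. Call $V\subset\frX_\infty$ {\it basic} if it is the preimage of a small open $U\subset\frX_{n_0}$ for some $n_0$. Write $W(V)=\cO(U)_\Q[\partial]\subset\sD_\infty(V)$ for the operators of finite order.

For $n>n_0$ put $C_n=\sD^{(0)}_{n_0,n,\Q}(U)$. This is a noetherian Banach algebra in which $W(V)$ is dense. Since $n>n_0$, its unit ball reduces modulo $\pi$ to a commutative algebra of finite type over the residue field. Let $\ell$ be the ramification index of $L$. As $p^d/d!\in\Z_p$, we have $\sD_{n+\ell}(V_{n+\ell})\subset C_n\subset\sD_n(V_n)$. So by \ref{sections}
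\[
\sM(V)=\varprojlim_nZ_n,\qquad Z_n=C_n\otimes_{D_{n+\ell}}M_{n+\ell}.
\]
Each $Z_n$ is finitely generated over $C_n$. This makes $\sM(V)$ a Fr\'echet space, on which $W(V)$ acts by continuous operators. The map $M\to Z_n$ is continuous, as it factors through some $B_j\otimes_{D(G_0)} M$. Its image generates $Z_n$ by \eqref{Mn}, so $W(V)M$ is dense in $\sM(V)$.

Intersections of basic opens are basic, and restriction between them is continuous. For any quasi-compact open $V$ we can therefore topologize $\sM(V)$ as a closed subspace of $\prod\sM(V^i)$, for a finite basic covering $(V^i)$.

\begin{lemma}\label{automatic}
Let $V$ be basic, and let $F$ be a Fr\'echet space on which $W(V)$ acts by continuous operators. Every $W(V)$-linear map $F\to\sM(V)$ is continuous.
\end{lemma}

The last step of the proof is the gliding hump argument of \cite{JS}; see \cite{Ra} for another $p$-adic use of it.

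\begin{proof}
It suffices to treat a $W(V)$-linear map $\psi:F\to Z_n$. Let $S\subset Z_n$ be the set of limits of sequences $\psi(z_j)$ with $z_j\to0$. It is closed and $W(V)$-stable, hence a $C_n$-submodule. The map $F\to Z_n/S$ has closed graph, so it is continuous. Suppose that $S\ne0$.

Since $[\partial,x]=1$, the space $S$ has infinite dimension. So does the reduction $\overline S$ of a finitely generated lattice in $S$, and hence the support of $\overline S$ contains infinitely many maximal ideals. One of them is not an associated prime, so it contains a non-zero-divisor on $\overline S$. Lift that element to $P\in W(V)$. For the lattice norm, $P$ is an isometry of $S$ that is not surjective. Thus the subspaces $P^iS$ are closed and strictly decreasing.

Let $\|\cdot\|_i$ be the distance to $P^iS$ in $Z_n$. The seminorm $z\mapsto\|\psi(P^iz)\|_i$ is continuous, because it is so for $i=0$. The seminorm $z\mapsto\|\psi(P^iz)\|_{i+1}$ is not, because $P^iS\ne P^{i+1}S$. Choose a decreasing basis of open lattices $F_i\subset F$ with $\|\psi(P^iz)\|_i\le1$ on $F_i$. Then choose $z_0,z_1,\dots$ successively so that $z_i,Pz_i,\dots,P^iz_i\in F_i$ and
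\[
\|\psi(P^iz_i)\|_{i+1}>1+i+\Big\|\psi\Big(\sum_{j<i}P^jz_j\Big)\Big\| .
\]
The series $z=\sum_j P^jz_j$ converges, and its terms with $j>i$ sum to an element of $P^{i+1}F_{i+1}$. Hence $\|\psi(z)\|\ge\|\psi(z)\|_{i+1}>i$ for every $i$, which is absurd.
\end{proof}

\begin{cor}\label{rigid}
(i) Let $g\in G$, and let $g_*\sM\to\sN$ be semilinear with respect to the action of $g$ on $\sD_\infty$. Then the induced map $M\to N$ is continuous.

(ii) A $\sD_\infty$-linear map $\sM\to\sN$ is determined by its global sections.
\end{cor}

\begin{proof}
For basic $V$, the map $\sM(g^{-1}V)\to\sN(V)$ is continuous by \ref{automatic}. Since $N\to\prod_V\sN(V)$ is continuous and injective, $M\to N$ has closed graph. This gives (i). Part (ii) follows from the same continuity for $g=1$ and the density of $W(V)M$.
\end{proof}

\subsection{The functor $\Loc_\infty$ and the action of $\GL_2(L)$}

A $G_0$-equivariant $\sD_\infty$-module is called {\it coadmissible} if it comes from a coadmissible family. By \ref{families} this means that it is isomorphic to some $\Loc_\infty(M)$. A $G$-equivariant module is coadmissible if it is so for $G_0$. Morphisms are all equivariant $\sD_\infty$-linear maps.

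\begin{thm}\label{main}
Let $H$ be $G_0$ or $G$. The functors $\Loc_\infty$ and $H^0(\frX_\infty,-)$ are quasi-inverse equivalences between coadmissible $D(H)_{\theta_0}$-modules and coadmissible $H$-equivariant $\sD_\infty$-modules.
\end{thm}

\begin{proof}
Let $\psi:\Loc_\infty(M)\to\Loc_\infty(N)$ be a $G_0$-equivariant morphism. Then $H^0(\psi)$ is continuous by \ref{rigid}(i). It is $D(G_0)$-linear, because the Dirac distributions span a dense subspace. By \ref{rigid}(ii), $\psi=\Loc_\infty H^0(\psi)$. This proves the theorem for $G_0$.

Let $M$ be a coadmissible $D(G)_{\theta_0}$-module, let $g\in G$, and let $n\ge c=c(g)$. By \eqref{Mn} we have $\Loc(M_n)=\sD_n\otimes_{D(G_{n+1})}M$. Since $gG_{n+c+1}g^{-1}\subset G_{n+1}$, Lemma \ref{action}(i) shows that
\[
P\otimes s\mapsto gPg^{-1}\otimes gs
\]
is a well-defined map $g_*\Loc(M_{n+c})\to\Loc(M_n)$. These maps are compatible with change of $n$ and with products in $G$. They make $\Loc_\infty(M)$ a $G$-equivariant module, with the given action on its global sections.

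Conversely, suppose that the $G_0$-structure on $\Loc_\infty(M)$ extends to $G$. By \ref{rigid}(i), each $g\in G$ acts continuously on $M$. The identity $g\lambda g^{-1}=\Ad(g)\lambda$ on $M$ then extends from Dirac distributions to all $\lambda\in D(G_0\cap g^{-1}G_0g)$. So $M$ is a module over $D(G)=\bigoplus_{g\in G/G_0}\delta_gD(G_0)$.

Two $G$-structures with the same action on $M$ differ, for each $g$, by a linear automorphism that is the identity on $M$. They coincide by \ref{rigid}(ii). Likewise, if $H^0(\psi)$ commutes with $g$, then $g^{-1}\psi g=\psi$.
\end{proof}

\section{Representations on tame coverings of the $p$-adic upper half plane}\label{sec-appl}

\subsection{Statement and set-up}\label{setup}

Let $\Omega=\bbP^{1,\rig}_K\setminus\bbP^1(L)$. The {\it holes of level $n$} are the residue discs of the smooth $\Fq$-points of $\frX_n$. Those in $|x|\le1$ are the discs $|x-a|<|\vpi|^n$ with $a\in\fro$. Let $\Omega(n)$ be the complement of all holes of level $n$.

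Let $\Sigma\to\Omega$ be a finite \'etale Galois covering whose group is abelian of order $N$ prime to $p$, and assume $\mu_N\subset K$. Suppose that the action of $G_0$ lifts to $\Sigma$ and commutes with the Galois group. The first covering in Drinfeld's tower \cite{Dr} is an example, with group $\mathbb F_{q^2}^\times$. Let $\Sigma(n)$ be the preimage of $\Omega(n)$, and let $\cO(\Sigma(n))^\dagger$ be its ring of overconvergent functions.

\begin{thm}\label{drinfeld}
The module $\cO(\Sigma(n))^\dagger$ is finitely presented over $D_n$ and over $R_n$. Restriction induces isomorphisms
\[
R_{n-1}\otimes_{R_n}\cO(\Sigma(n))^\dagger\simeq\cO(\Sigma(n-1))^\dagger ,
\]
and $\cO(\Sigma)$ is a coadmissible $D(G_0)$-module.
\end{thm}

The direct image of $\cO_\Sigma$ is the sum of its isotypic components, which are equivariant line bundles with connection. Fix one of them, $\sL$. For $|\vpi|^{n+1}<\rho<|\vpi|^n$ in $p^\Q$, let $\Omega_\rho\supset\Omega(n)$ be obtained by shrinking the holes to radius $\rho$. Define a sheaf on $\frX_n$ by
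\[
\sE_n(U)=\varinjlim_\rho\sL(U^\rig\cap\Omega_\rho).
\]
By \ref{families} it is enough to show that $(\sE_n)_n$ is a coadmissible family. By equivariance we may work over the $x$-chart.

Line bundles on $\Omega(n+1)$ are trivial. Choose a point $a\in L$ in each of its holes not containing $\infty$. A unit on $\Omega(n+1)$ is then $c\prod(x-a)^{m_a}(1+\epsilon)$, with $|\epsilon|<1$ and unique exponents $m_a$ \cite[Ch.~2]{FvdP}. The same holds on $\Omega_\rho$. Since $1+\epsilon$ is an $N$-th power, $\sL$ has a generator $z$ on the $\Omega_\rho$ with
\[
z^N=c\prod_a(x-a)^{m_a},
\]
where now there is one $a$ in each hole of level $n$ not containing $\infty$. Translation by $\fro$ multiplies $z$ by a unit. So the $m_a$ with $a\in\fro$ are all congruent modulo $N$.

On $U^\rig\cap\Omega_\rho$ the operator $\partial^{[d]}$ has norm at most $\rho^{-d}$, by Cauchy's inequality. Also $|\partial^{[d]}(z)/z|\le\rho^{-d}$, because $m_a/N\in\Z_p$. So $\sE_n$ is an equivariant $\sD_n$-module. For $h\in G_{n+1}$ the operator $\delta_h$ is multiplicative, and it agrees with $h$ on functions, as in \ref{action}(ii). Hence $\delta_hz=\zeta(h)\,hz$ for a character $\zeta:G_{n+1}\to\mu_N$. Every element of $G_{n+1}$ is an $N$-th power, so $h$ acts on $\sE_n$ as $\delta_h$.

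Let $U\subset\frX_n$ be small, and let $w=\prod(x-a)^{\lambda_a}$ with $\lambda_a\in\Z_p$ and $a\in L\setminus U^\rig$. The functions $\vpi^{nd}\partial^{[d]}(w)/w$ are bounded by $1$ on $U^\rig$. By the Leibniz rule, $P\mapsto w^{-1}Pw$ is an automorphism of $\sD^\dagger_{n,k}(U)$ for every $k\ge n$. We use it to remove such factors $w$ from $z$, and call this {\it untwisting}.

\subsection{Coherence}

Let $\nu=r/N$ with $r\in\Z$ and $\nu\notin\Z_{\ge0}$. The number of multiples of $p^s$ among $\nu,\dots,\nu-d+1$ is at most $\lfloor d/p^s\rfloor+1$, and it is zero if $p^s>|r|_\infty+Nd$. Hence
\begin{equation}\label{binomial}
(|r|_\infty+Nd)^{-1}\le\Big|\binom\nu d\Big|\le1 .
\end{equation}
Put $\omega=p^{-1/(p-1)}$ and $r_n=\omega|\vpi|^{-n}$. The operators with constant coefficients in $\sD_n$ form the ring $A_n$ of power series in $\xi=\partial_x$ with radius of convergence $>r_n$. By Weierstrass preparation, $A_n$ is a principal ideal domain.

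The following presentations go back to \cite{Be1}; see also \cite[Ch.~4]{AW2}.

\begin{lemma}\label{kummer}
(i) Over a chart, $\cO_\Q=\sD^\dagger_{n,k}/\sD^\dagger_{n,k}\partial$.

(ii) Let $t=x/\vpi^n$, and let $U\subset\mathrm{Spf}\,\fro_K\lv t\subset\frX_n$ be affine open. Let $\cO(U)^\dagger=\varinjlim_{\rho<1}\cO(U^\rig\cap\{|t|\ge\rho\})$. For $\nu$ as above, $P\mapsto Px^\nu$ induces an isomorphism
\[
\sD_n(U)/\sD_n(U)(x\partial-\nu)\simeq\cO(U)^\dagger x^\nu .
\]
It maps $A_n$ bijectively onto the set of $gx^\nu$ with $g$ overconvergent on the disc $|t|\ge1$ about $\infty$.
\end{lemma}

\begin{proof}
(i) We have $\partial^{[d]}=d^{-1}\partial^{[d-1]}\partial$, and division by $d$ preserves exponential decay.

(ii) Put $\varepsilon_d=\binom\nu d^{-1}\partial_t^{[d]}$, so that $\varepsilon_dx^\nu=t^{-d}x^\nu$. By \eqref{binomial}, $\varepsilon_d\mapsto T^d$ identifies $\sD_n(U)$, as a left $\cO(U)_\Q$-module, with the ring of overconvergent power series in $T$ over $\cO(U)_\Q$. We have
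\[
\varepsilon_d(x\partial-\nu)=(\nu-d)(t\varepsilon_{d+1}-\varepsilon_d),
\]
and $|\nu-d|^{-1}$ grows at most linearly. So the left ideal corresponds to the ideal $(tT-1)$, and the quotient is $\cO(U)^\dagger$. The last assertion is clear from this description.
\end{proof}

Near a point of $\frX_n$ which is not a smooth $\Fq$-point, $\sE_n$ untwists to $\cO_\Q$. The smooth $\Fq$-points form one $G_0$-orbit, and near the point $t=0$ the sheaf untwists to the module in (ii). So $\sE_n$ is coherent.

Since $G_n$ acts on $\sE_{n-1}$ through $\sD_{n-1}$, restriction induces a map $T\sE_n\to\sE_{n-1}$. By (i) it is bijective away from the smooth $\Fq$-points of $\frX_{n-1}$. It remains to examine one such point.

\subsection{Comparing two levels}

Let $U\subset\mathrm{Spf}\,\fro_K\lv{x/\vpi^{n-1}}\subset\frX_{n-1}$ be an affine neighborhood of the origin containing no other $\Fq$-point. Then $U^\rig$ contains $q$ holes of level $n$. Their centers $a_1,\dots,a_q$ represent $\vpi^n\fro/\vpi^{n+1}\fro$. Put $\Delta=\prod(x-a_i)$. The exponents $m_{a_i}$ are congruent modulo $N$, so we may take $z=w\Delta^\lambda$ with $-1<\lambda\le0$ and $w$ as in \ref{setup}.

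Put $E=\sE_{n-1}(U)$ and $E'=\sE_n(\pr^{-1}U)\subset E$. For $b\in\vpi^n\fro$, the translation $\tau_b=\exp(-b\partial)$ lies in $A_{n-1}$ and equals $\delta_h$ for some $h\in G_n$. It lies in $A_n$ if $b\in\vpi^{n+1}\fro$. So
\[
B=\sum_{i=1}^q A_n\tau_{a_i}
\]
is a subring of $A_{n-1}$. Let $\cS\subset\sD_{n-1}(U)$ be the subring generated by $B$ and $\sD_n(\pr^{-1}U)$. It preserves $E'$. We must prove that
\begin{equation}\label{comparison}
Q:=\sD_{n-1}(U)\otimes_\cS E'\longrightarrow E
\end{equation}
is bijective. This suffices: $Q$ is obtained by imposing some of the relations \eqref{relations}, and all of them hold in $E$. Conjugation by $w$ multiplies $\tau_b$ by a unit of $\cO(U)$, so it preserves $\cS$. We may therefore assume $w=1$.

Put $\nu=q\lambda-1$. For $|x|>|\vpi|^n$ we identify $\Delta^\lambda$ with $x^{q\lambda}\prod(1-a_i/x)^\lambda$. Then $E$ is the module $\cO(U)^\dagger x^\nu$ of \ref{kummer}(ii), at level $n-1$. Let
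\[
F=A_{n-1}x^\nu\subset E,\qquad F'=E'\cap F .
\]
Both are stable under $B$ and under $x\partial$. By \ref{kummer}(ii) and gluing, $F'$ consists of the $g\Delta^\lambda$ with $g$ overconvergent on the complement of the $q$ holes in $\bbP^1$ and $g(\infty)=0$. It contains the elements $s_i=\Delta^\lambda/(x-a_i)$. The Mittag-Leffler decomposition gives $E'=\cO(U)_\Q F'$.

\begin{lemma}\label{dedekind}
The ring $B$ is a Dedekind domain, free of rank $q$ over $A_n$.
\end{lemma}

\begin{proof}
Apply a relation $\sum\alpha_i\tau_{a_i}=0$ to $x^{-1}$. It gives $\sum\alpha_i(x-a_i)^{-1}=0$, first for large $|x|$ and then outside the $q$ holes. By uniqueness of the Mittag-Leffler decomposition each term vanishes, so each $\alpha_i$ is zero. Thus $B$ is graded by the $\mathbb F_p$-vector space $\vpi^n\fro/\vpi^{n+1}\fro$, and is obtained from $A_n$ by adjoining $p$-th roots of units. Hence it is finite \'etale over $A_n$. It is a domain because it lies in $A_{n-1}$.
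\end{proof}

\begin{lemma}\label{rank}
The elements $s_1,\dots,s_q$ generate $F'$ over $A_n$.
\end{lemma}

\begin{proof}
For $\lambda=0$ this is the Mittag-Leffler decomposition together with \ref{kummer}(ii). Let $\lambda\ne0$. We take a formal Laplace transform at each hole, as in the classical treatment of the Jordan--Pochhammer equation.

Let $\cR$ be the ring of Laurent series in $\xi$ converging on some annulus $r_n<|\xi|<r$. Let $\cH\subset\cR$ be the subring of series in $\xi^{-1}$. Then $\cR=A_n\oplus\xi^{-1}\cH$. Fix $j$ and put $t=x-a_j$. For all $d\in\Z$ we can write $\partial^dt^{\lambda-1}=\gamma_dt^{\lambda-1-d}$. By \eqref{binomial}, applied to $\lambda-1$ and $-\lambda$, the number $|\gamma_d|$ equals $\omega^d$ up to a factor polynomial in $|d|$. So $\alpha\mapsto\alpha(\partial)t^{\lambda-1}$ is an $A_n$-linear bijection from $\cR$ to the set of $gt^\lambda$ with $g$ analytic on some annulus $\rho<|t|<|\vpi|^n$. Multiplication by $t$ corresponds to $\xi^d\mapsto(\lambda-d)\xi^{d-1}$, that is, to $\lambda/\xi-d/d\xi$.

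On such an annulus replace $\Delta^\lambda$ by $t^\lambda\prod_{i\ne j}(1+t/(a_j-a_i))^\lambda$, which has the same logarithmic derivative. This defines an $A_n$-linear map $\kappa_j:E'\to\cR$. The product over $i\ne j$ is a unit on the $j$-th hole. So $\kappa_j(g\Delta^\lambda)$ lies in $\xi^{-1}\cH$ exactly when $g$ extends over that hole. Consequently an element $s\in F'$ vanishes if $\kappa(s)=(\kappa_j(s))_j$ lies in $(\xi^{-1}\cH)^q$.

The matrix $S=(\kappa_j(s_i))_{i,j}$ lies in $1+\xi^{-1}M_q(\cH)$. The identity $\partial((x-a_i)s_i)=\lambda\sum_ls_l$ becomes
\[
\frac{dS_{ij}}{d\xi}=(a_j-a_i)S_{ij}-\frac\lambda\xi\sum_{l\ne i}S_{lj}.
\]
Differentiate $\det S$. The first term contributes $(\sum a_j-\sum a_i)\det S=0$. The second contributes determinants with dependent rows. So $\det S=1$, and $S$ is invertible over $\cH$.

Given $s\in F'$, write $\kappa(s)S^{-1}=\alpha+\beta$ with $\alpha\in A_n^q$ and $\beta\in(\xi^{-1}\cH)^q$. Then $\kappa(s-\sum\alpha_is_i)=\beta S$ lies in $(\xi^{-1}\cH)^q$, so $s=\sum\alpha_is_i$.
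\end{proof}

\begin{proof}[End of the proof of \ref{drinfeld}]
Put $A=A_{n-1}$. The nonzero $B$-module $F'$ is torsion-free, because it lies in $F\simeq A$. By \ref{dedekind} and \ref{rank} it is finitely generated of rank one, hence invertible. So $A\otimes_BF'$ is an invertible $A$-module, and its nonzero map to $F$ is injective.

The image of this map is $\alpha Ax^\nu$ for some $\alpha\in A$. It contains $s_1=x^\nu(1+O(x^{-1}))$, so $\alpha(0)\ne0$. It is stable under $x\partial$, and $[x\partial,\alpha]=-\xi\,d\alpha/d\xi$. Thus $\alpha$ divides $\xi\,d\alpha/d\xi$, so $\alpha$ has no zeros and is a unit. Therefore $A\otimes_BF'\simeq F$.

Let $Q_0$ be the image of $A\otimes_BF'$ in $Q$. It is stable under $x\partial$ and maps bijectively onto $F$. It generates $Q$, because $E'=\cO(U)_\Q F'$. So the element of $Q_0$ lying over $x^\nu$ generates $Q$ and is killed by $x\partial-\nu$. We obtain maps
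\[
\sD_{n-1}(U)/\sD_{n-1}(U)(x\partial-\nu)\twoheadrightarrow Q\longrightarrow E ,
\]
whose composite is bijective by \ref{kummer}(ii). Hence \eqref{comparison} is bijective, and $(\sE_n)_n$ is a coadmissible family.
\end{proof}

\end{document}
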